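\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}

\newtheorem{thm}{\textsc{Theorem}}[section]
\newtheorem{lem}[thm]{\textsc{Lemma}}
\newtheorem{pro}[thm]{\textsc{Proposition}}
\newtheorem{definition}[thm]{\textsc{Definition}}
\numberwithin{equation}{section}

\title[Cross Singularities of the Unstable Obstacle Problem]{A Lyapunov
Function for Cross Singularities of the Unstable Obstacle Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\it Mathematics Subject Classification.} Primary 35R35,
Secondary 35B40, 35J60.}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction.}

We give a short proof of the theorem of Andersson, Shahgholian and Weiss
\cite{ASW13} on the cross-shaped singularities of solutions to
\begin{equation}\label{Eq}
\Delta u=-\chi_{\{u>0\}}\qquad\text{in }B_1\subset\R^n,\quad n\ge2.
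\end{equation}

The study of this equation goes back to Monneau and Weiss \cite{MW}, who were
motivated by solid combustion. Distributional solutions are $C^1$, but Andersson
and Weiss \cite{AW} found one that is not $C^{1,1}$. To describe such
singularities, put $p_0(x)=x_{n-1}^2-x_n^2$ and
$$
u_{y,r}(x)=\frac{u(y+rx)}{\|u(y+r\,\cdot)\|_{L^2(B_1)}}.
$$

\begin{definition}\label{Sdef}
A point $y\in B_1$ belongs to $S_{n-2}(u)$ if there are radii $r_j\to0$ and a
rotation $Q$ such that $u_{y,r_j}\to p_0\circ Q/\|p_0\|_{L^2(B_1)}$ in
$L^2(B_1)$.
\end{definition}

In \cite{ASW13} it is also required that $u$ is not $C^{1,1}$ near $y$. This is
automatic, by Lemma \ref{start} below. We write $\Gamma_u=\{u=0\}$ for the free
boundary, and
$$
K_\eta=\Big\{x;\ \sum_{i=1}^{n-2}x_i^2\le\eta\,(x_{n-1}^2+x_n^2)\Big\}.
$$
The following is the main theorem of \cite{ASW13}. Dimensions two and three had
been treated in \cite{ASW10} and \cite{ASW12}.

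\begin{thm}\label{Main}
Suppose that $u$ solves \eqref{Eq} and that
$u_{0,r_j}\to p_0/\|p_0\|_{L^2(B_1)}$ in $L^2(B_1)$ along one sequence
$r_j\to0$. Then:
\begin{enumerate}
\item[(i)] $u_{0,r}\to p_0/\|p_0\|_{L^2(B_1)}$ as $r\to0$. In fact the
difference is $O(|\ln r|^{-1/2})$ in $C^1(\overline{B_1})$.
\item[(ii)] For every $\eta>0$ there are $r_\eta>0$ and two $C^1$ hypersurfaces
$\Gamma_1,\Gamma_2$, meeting at a right angle at the origin, such that
$$
\Gamma_u\cap K_\eta\cap B_{r_\eta}
=(\Gamma_1\cup\Gamma_2)\cap K_\eta\cap B_{r_\eta}.
$$
\item[(iii)] For some $r_0>0$ the set $S_{n-2}(u)\cap B_{r_0}$ lies in an
$(n-2)$-dimensional $C^1$ manifold.
\end{enumerate}
\end{thm}

\noindent{\bf Remark:} {\sl In the arXiv version of \cite{ASW13} the set in
{\rm(ii)} is printed with $S$ and $r_0$ in place of $\Gamma_u$ and $r_\eta$. The
paragraph preceding the statement there shows that the free boundary is meant.}
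\smallskip

The method of \cite{ASW10,ASW12,ASW13} is to follow the harmonic quadratic part
of $u$ from each scale to the next. Its increment is expressed, through a theorem
of Karp and Margulis \cite{KM}, by Fourier coefficients of $\chi_{\{p>0\}}$,
where $p$ is a quadratic polynomial. In \cite{ASW13} these coefficients are
expanded for $p$ near $p_0$ in $n$-dimensional polar coordinates, and the
eigenvalues of $D^2p$ are then tracked case by case. The growth and error
estimates, and the arguments for (ii) and (iii), are taken from \cite{ASW12}.
Minne \cite{Minne} carried the method over to variable right hand sides in
$\R^3$. A related planar problem for vortex patches is studied in \cite{WZZ}.

We keep the idea of following the quadratic part, but we compute no Fourier
coefficient. The observation that replaces the computation is that the quadratic
part moves, up to a small error, along the {\sl gradient of its own $L^1$ norm}.
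As a result the ratio of its $L^1$ norm to its $L^2$ norm almost increases as the
scale shrinks. A reflection shows that $p_0$ is a local {\sl minimum} of this
ratio. An almost increasing quantity that ends at a minimum has almost no room to
vary, and this bounds the length of the path of the normalised polynomial. The
bound is uniform in the base point, and all three claims follow from it.

On harmonic quadratic polynomials the $L^1$ norm is a negative multiple of the
Weiss energy used in \cite{MW}. It is pointed out in \cite{ASW12} that this
energy has the wrong scaling to serve as a Lyapunov functional at singular
points. We avoid this obstacle by evaluating it on the normalised quadratic part
instead of on $u$. Bounding length by dissipated energy is a familiar device from
the work of {\L}ojasiewicz and Simon \cite{Simon}, although we need no
{\L}ojasiewicz inequality.

No result on \eqref{Eq} is assumed below. We use only basic properties of the
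Newtonian potential and of harmonic functions, the implicit function theorem and
Whitney's extension theorem.

\section{List of Notation.}

\begin{enumerate}
\item $B_r$ is the open ball of radius $r$ about the origin, and $\sigma$ is the
surface measure on $\partial B_1$, normalised to have total mass one.
\item $\M$ is the space of symmetric trace-free $n\times n$ matrices, with inner
product $M:M'=\operatorname{tr}(MM')$ and norm $|M|$.
\item $p_M(x)=\frac12x\cdot Mx$ for $M\in\M$.
\item $N_*=\frac1{\sqrt2}\operatorname{diag}(0,\dots,0,1,-1)$. Thus $|N_*|=1$ and
$p_{N_*}=p_0/(2\sqrt2)$.
\item $Z=\{y\in B_{1/4};\ u(y)=0,\ \nabla u(y)=0\}$.
\item Scales are written $r=e^{-t}$ with $t\ge2$. A dot denotes $d/dt$.
\item $A(y,t)\in\M$ is defined in \eqref{Adef}. We put $\tau=|A|$ and, if
$A\ne0$, $N=A/\tau$. We omit $y$ when it is fixed.
\item The function $E$ is defined in \eqref{Edef}.
\item Constants are positive and may depend on $n$ and $u$, but never on $y$ or
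$t$. The constants $C$ and $c$ may change from line to line.
\end{enumerate}

\section{Background Material and Strategy.}

Let $G$ be the fundamental solution of $-\Delta$, so that
$$
D^2G(z)=\frac{n\,\theta\otimes\theta-I}{|\partial B_1|\,|z|^n},
\qquad\theta=\frac z{|z|}.
$$
Let $f=\chi_{\{u>0\}}$, extended by zero outside $B_1$. Then $u=G*f+h$ with $h$
harmonic in $B_1$, and $G*f$ is $C^1$ with gradient $\nabla G*f$ (see
\cite[Lemma 4.1]{GT}). For $y\in B_{1/4}$ and $t\ge2$ we define the
{\sl quadratic part} of $u$ at $y$, at scale $e^{-t}$, by
\begin{equation}\label{Adef}
A(y,t)=D^2h(y)+\int_{\{|z|>e^{-t}\}}D^2G(z)f(y+z)\,dz\ \in\M.
\end{equation}
This is continuous in $y$, since the truncated kernel is bounded and $f\in L^1$.
In polar coordinates we see that it is Lipschitz in $t$, with
\begin{equation}\label{exact}
\dot A(y,t)=\int_{\partial B_1}(n\,\theta\otimes\theta-I)\,
\chi_{\{u(y+e^{-t}\theta)>0\}}\,d\sigma(\theta)\qquad\text{for a.e. }t.
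\end{equation}

The first lemma justifies the name. It takes the place of the $BMO$ estimate
\cite[Proposition 3.7]{ASW12}. Kernel expansions of this type are well known in
fluid dynamics, see \cite{KS,Elgindi}.

\begin{lem}\label{expansion}
For $y\in Z$, $t\ge2$ and $r=e^{-t}$,
$$
\big\|r^{-2}u(y+r\,\cdot)-p_{A(y,t)}\big\|_{C^1(\overline{B_1})}\le C.
$$
\end{lem}

\begin{proof}
Let $|x|\le r$. Since $\nabla u(y)=0$ and $D^2G$ is even,
\begin{align*}
\nabla u(y+x)&-A(y,t)x=\nabla h(y+x)-\nabla h(y)-D^2h(y)x\\
&+\int\Big(\nabla G(x-z)-\nabla G(-z)-\chi_{\{|z|>r\}}D^2G(-z)x\Big)f(y+z)\,dz.
\end{align*}
The terms with $h$ add up to $O(r^2)$. On $\{|z|\le2r\}$ each of the three terms
in the bracket has $L^1$ norm at most $Cr$. On $\{|z|>2r\}$ Taylor's formula
bounds the bracket by $Cr^2|z|^{-n-1}$, whose integral is again at most $Cr$.
Hence $|\nabla u(y+x)-A(y,t)x|\le Cr$. Now integrate along rays, using $u(y)=0$,
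and rescale.
\end{proof}

Next we translate Definition \ref{Sdef} into a statement about $A$.

\begin{lem}\label{start}
Let $y\in B_{1/4}$, let $M\in\M$ with $|M|=1$, and suppose that
$u_{y,r_j}\to p:=p_M/\|p_M\|_{L^2(B_1)}$ in $L^2(B_1)$, where
$r_j=e^{-t_j}\to0$. Then
$$
y\in Z,\qquad\tau(y,t_j)\to\infty,\qquad N(y,t_j)\to M,
$$
and $u$ is not $C^{1,1}$ in any neighbourhood of $y$.
\end{lem}

\begin{proof}
Put $v_j=u_{y,r_j}$, $m_j=\|u(y+r_j\,\cdot)\|_{L^2(B_1)}$ and
$\epsilon_j=r_j^2/m_j$, so that $\Delta v_j=-\epsilon_j\chi_{\{v_j>0\}}$. Fix
$\phi\in C_c^\infty(B_1\cap\{p>0\})$ with $\int\phi=1$. Then
$\int_{\{v_j>0\}}\phi\to1$, while
$$
\epsilon_j\int_{\{v_j>0\}}\phi=-\int v_j\Delta\phi\to-\int p\,\Delta\phi=0.
$$
So $\epsilon_j\to0$. The interior estimate
$\|w\|_{C^1(B_{1/2})}\le C(\|w\|_{L^2(B_1)}+\|\Delta w\|_{L^\infty(B_1)})$,
applied to $w=v_j-p$, gives $v_j(0)\to0$ and $\nabla v_j(0)\to0$. As $m_j$ is
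bounded, $u(y)=m_jv_j(0)$ must vanish. Therefore $m_j\le Cr_j$, and
$\nabla u(y)=(m_j/r_j)\nabla v_j(0)$ vanishes as well. Thus $y\in Z$, and
$m_j/r_j^2\to\infty$ rules out $C^{1,1}$ regularity near $y$.

By Lemma \ref{expansion}, $|v_j-\epsilon_jp_{A(y,t_j)}|\le C\epsilon_j$ in
$B_1$. Hence $\epsilon_jA(y,t_j)\to M/\|p_M\|_{L^2(B_1)}$, which gives the two
limits.
\end{proof}

Our aim is now to show that $N(y,t)$ converges as $t\to\infty$, uniformly for
$y\in S_{n-2}(u)$ near the origin. To pass from there to (iii) we will use the
following case of Whitney's extension theorem \cite{Whitney}.

\begin{thm}\label{Wh}
Let $\Sigma\subset\R^n$ be compact and let $\nu:\Sigma\to\R^n$ be continuous.
Assume that $\nu(y)\cdot(z-y)=o(|z-y|)$ as $|z-y|\to0$, uniformly for
$y,z\in\Sigma$. Then there is an $F\in C^1(\R^n)$ with $F=0$ and $\nabla F=\nu$
on $\Sigma$.
\end{thm}

\section{Estimates of the Quadratic Part.}

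For $M\in\M$ define
\begin{equation}\label{Edef}
E(M)=n\int_{\partial B_1}(\theta\cdot M\theta)^+\,d\sigma
=c_n\int_{B_1}|x\cdot Mx|\,dx.
\end{equation}
The two expressions agree, with $c_n=(n+2)/(2|B_1|)$, because $x\cdot Mx$ is
homogeneous and has mean zero on $\partial B_1$. So $E$ is a rotation invariant
norm on $\M$, and
$$
c_0:=\tfrac12\min_{|M|=1}E(M)>0.
$$
If $M\ne0$ then $\theta\cdot M\theta\ne0$ for $\sigma$-a.e. $\theta$. By
dominated convergence $E$ is $C^1$ on $\M\setminus\{0\}$, and its gradient in
$\M$ is
\begin{equation}\label{grad}
\nabla E(M)=\int_{\partial B_1}(n\,\theta\otimes\theta-I)\,
\chi_{\{\theta\cdot M\theta>0\}}\,d\sigma.
\end{equation}
In particular $\nabla E(M):M=E(M)$. The proof rests on the similarity between
\eqref{grad} and \eqref{exact}. As in \cite[Section 7]{ASW12}, the error is
controlled by the measure of a sublevel set.

\begin{lem}\label{flow}
There is a constant $C_1$ such that, for $y\in Z$ and a.e. $t$ with $\tau(t)>0$,
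$$
\dot A=\nabla E(N)+R,\qquad|R|\le C_1\tau^{-1/2}.
$$
\end{lem}

\begin{proof}
By Lemma \ref{expansion}, the characteristic functions in \eqref{exact} and in
\eqref{grad}, with $M=N$, differ only where
$|\theta\cdot N\theta|\le\epsilon:=C/\tau$. By homogeneity,
$$
|R|\le C\sigma\big(\{|\theta\cdot N\theta|\le\epsilon\}\big)
\le C\,\big|\{x\in B_1;\ |x\cdot Nx|\le\epsilon\}\big|.
$$
The matrix $N$ has an eigenvalue $\lambda$ with $|\lambda|\ge n^{-1/2}$. On each
line parallel to a corresponding eigenvector, $x\cdot Nx$ has the form
$\lambda s^2+\text{const}$. So the last set meets the line in length at most
$2\sqrt{2\epsilon/|\lambda|}$, and Fubini's theorem gives
$|R|\le C\sqrt\epsilon$.
\end{proof}

Put $T=(C_1/c_0)^2$ and $\Lambda=C_1^2/(2c_0)$. The first inequality below
recovers the logarithmic growth found in \cite{ASW10,ASW12}. The second is our
monotonicity formula.

\begin{pro}\label{mono}
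If $y\in Z$ and $\tau(t_0)>T$, then for a.e. $t\ge t_0$
$$
\dot\tau\ge c_0\qquad\text{and}\qquad
\frac d{dt}\Big(E(N)-\frac\Lambda\tau\Big)\ge\frac\tau2|\dot N|^2.
$$
\end{pro}

\begin{proof}
For a.e. $t$ with $\tau(t)>T$, Lemma \ref{flow} gives
$$
\dot\tau=N:\dot A=E(N)+N:R\ge2c_0-C_1T^{-1/2}=c_0.
$$
Hence $\tau$ stays above $T$ after $t_0$, and the first inequality follows. Since
$\dot A=\dot\tau N+\tau\dot N$ and $N:\dot N=0$,
$$
\frac d{dt}E(N)=(\dot A-R):\dot N=\tau|\dot N|^2-R:\dot N
\ge\frac\tau2|\dot N|^2-\frac{|R|^2}{2\tau}.
$$
Finally, $|R|^2/(2\tau)\le C_1^2/(2\tau^2)\le\Lambda\dot\tau/\tau^2$.
\end{proof}

The next lemma is the only information on $E$ near $N_*$ that we need. The
logarithm in its proof has the same origin as the one in the Fourier coefficients
of \cite{ASW12,ASW13}, but here a crude lower bound is enough.

\begin{lem}\label{minimum}
There is an $\epsilon_0>0$ such that $E(M)\ge E(N_*)$ for all $M\in\M$ with
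$|M|=1$ and $|M-N_*|\le\epsilon_0$.
\end{lem}

\begin{proof}
Number the eigenvalues of $M$ so that $\lambda_{n-1}$ is the largest and
$\lambda_n$ the smallest. If $n=2$, or if all other eigenvalues vanish, then $M$
is a rotation of $N_*$ and $E(M)=E(N_*)$. Otherwise we may assume that
$\delta:=\max_{i\le n-2}|\lambda_i|=|\lambda_1|>0$. The min-max principle gives
$\delta\le|M-N_*|\le\epsilon_0$. After a rotation,
$$
M=sN_*+H,\qquad
H=\operatorname{diag}(\lambda_1,\dots,\lambda_{n-2},\ell,\ell),
$$
where $s=(\lambda_{n-1}-\lambda_n)/\sqrt2>0$ and
$2\ell=\lambda_{n-1}+\lambda_n=-\sum_{i\le n-2}\lambda_i$. We have
$\sum_i|H_{ii}|\le2n\delta$ and $s^2+|H|^2=1$, so
$1\ge s\ge s^2\ge1-4n^2\delta^2$.

Let $p(x)=s\,x\cdot N_*x$ and $q(x)=x\cdot Hx$. The reflection that exchanges
$x_{n-1}$ and $x_n$ changes the sign of $p$ and preserves $q$. Since
$\frac12(|q+p|+|q-p|)=\max(|p|,|q|)$, it follows that
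\begin{equation}\label{reflect}
E(M)=c_n\int_{B_1}\max(|p|,|q|)=sE(N_*)+c_n\int_{B_1}(|q|-|p|)^+.
\end{equation}
With $\kappa=1/(4\sqrt n)$, consider the set
$$
U=\big\{\tfrac12<x_1<\tfrac34,\quad|x_i|<\kappa\text{ for }i\ge2,\quad
|x_{n-1}^2-x_n^2|<\delta/16\big\}\subset B_1.
$$
On $U$ we have $|q|\ge\delta/4-2n\delta\kappa^2=\delta/8$ and $|p|\le\delta/16$.
The conditions on $(x_{n-1},x_n)$ hold whenever $\sqrt\delta<x_{n-1}<\kappa$ and
$0<x_{n-1}-x_n<\delta/(32x_{n-1})$. Hence
$|U|\ge c\,\delta\ln(\kappa/\sqrt\delta)$ for $\delta<\kappa^2$, and
\eqref{reflect} yields
$$
E(M)-E(N_*)\ge c\,\delta^2\ln(\kappa/\sqrt\delta)-4n^2E(N_*)\,\delta^2.
$$
The right hand side is positive if $\epsilon_0$ is small enough.
\end{proof}

\section{Proof of the Main Theorem.}

We first combine Proposition \ref{mono} and Lemma \ref{minimum} to bound the
distance that $N$ can travel. Put $C_2=2\Lambda+1/c_0$.

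\begin{lem}\label{length}
Let $y\in S_{n-2}(u)\cap B_{1/4}$, and suppose that for some $t_0\ge2$
\begin{equation}\label{initial}
\tau(y,t_0)>T\qquad\text{and}\qquad
|N(y,t_0)-N_*|+C_2\,\tau(y,t_0)^{-1/2}<\epsilon_0.
\end{equation}
Then
\begin{equation}\label{cauchy}
|N(y,t')-N(y,t)|\le C_2\,\tau(y,t)^{-1/2}\qquad\text{for }t_0\le t\le t'.
\end{equation}
\end{lem}

\begin{proof}
By Lemma \ref{start}, $y\in Z$. So Proposition \ref{mono} applies, and on
$[t_0,\infty)$ the function
$$
W=E(N_*)-E(N)+\frac\Lambda\tau\qquad\text{satisfies}\qquad
\dot W\le-\frac\tau2|\dot N|^2\quad\text{a.e.}
$$
By Lemma \ref{start} and the rotation invariance of $E$, we have $W\to0$ along a
sequence $t_j\to\infty$. Since $W$ is non-increasing, $W\ge0$.

Let $[t_0,t_1)$ be the largest interval starting at $t_0$ on which
$|N-N_*|<\epsilon_0$. There Lemma \ref{minimum} gives $W\le\Lambda/\tau$. Using
also $\dot\tau\ge c_0$, we find that a.e. on this interval
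\begin{align*}
|\dot N|&\le\tfrac12\tau^{3/2}|\dot N|^2+\tfrac12\tau^{-3/2}
\le-\tau^{1/2}\dot W+\tfrac12\tau^{-3/2}\\
&=-\frac d{dt}\big(\tau^{1/2}W\big)+\tfrac12\tau^{-1/2}\dot\tau\,W
+\tfrac12\tau^{-3/2}\\
&\le-\frac d{dt}\Big(\tau^{1/2}W+(\Lambda+1/c_0)\,\tau^{-1/2}\Big).
\end{align*}
The last bracket lies between $0$ and $C_2\tau^{-1/2}$. Integration therefore
proves \eqref{cauchy} for $t'<t_1$. If $t_1$ were finite, this estimate with
$t=t_0$ and \eqref{initial} would give $|N(t_1)-N_*|<\epsilon_0$, contrary to the
choice of $t_1$.
\end{proof}

Now let $u$ be as in Theorem \ref{Main}. By Lemma \ref{start} there is a $t_0$
for which \eqref{initial} holds at $y=0$. Since $A(\cdot,t_0)$ is continuous,
\eqref{initial} holds for all $y\in\overline{B_{r_0}}$, for some $r_0$ with
$0<2r_0\le e^{-t_0}$. Let $\Sigma$ be the closure of $S_{n-2}(u)\cap B_{r_0}$.
Then $0\in\Sigma\subset Z$, and Proposition \ref{mono} gives
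$$
\tau(y,t)\ge T+c_0(t-t_0)\ge ct\qquad\text{for }y\in\Sigma,\ t\ge t_0.
$$
By continuity in $y$, the estimate \eqref{cauchy} holds on all of $\Sigma$. Hence
$N(y,t)$ converges to a limit $N_y$ as $t\to\infty$, with
$|N(y,t)-N_y|\le Ct^{-1/2}$ on $\Sigma$. In particular $y\mapsto N_y$ is
continuous on $\Sigma$. Moreover $N_0=N_*$, by Lemma \ref{start}. Dividing the
estimate of Lemma \ref{expansion} by $\tau$, we arrive at
\begin{equation}\label{final}
\left\|\frac{u(y+r\,\cdot)}{r^2\,\tau(y,|\ln r|)}-p_{N_y}
\right\|_{C^1(\overline{B_1})}\le\frac C{|\ln r|^{1/2}}
\qquad\text{for }y\in\Sigma,\ 0<r\le2r_0.
\end{equation}

The three claims follow from \eqref{final} by standard arguments; compare
\cite{ASW12} and, for the use of Whitney's theorem, \cite{Caffarelli}. We give
the details.

\medskip\noindent{\sl Proof of} (i). Take $y=0$ in \eqref{final} and divide each
of the two functions by its $L^2(B_1)$ norm.

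\medskip\noindent{\sl Proof of} (ii). We use the orthonormal coordinates
$$
x'=(x_1,\dots,x_{n-2}),\qquad a=\frac{x_{n-1}+x_n}{\sqrt2},\qquad
b=\frac{x_{n-1}-x_n}{\sqrt2},
$$
in which $p_{N_*}=ab/\sqrt2$ and $K_\eta=\{|x'|^2\le\eta(a^2+b^2)\}$. Let
$\mu(x)=\tau(0,|\ln|x||)/\sqrt2>0$. By \eqref{final} with $y=0$ and $r=|x|$,
\begin{equation}\label{asym}
\frac{u(x)}{\mu(x)}=ab+o(|x|^2),\qquad
\frac{(\nabla_{x'}u,\partial_au,\partial_bu)(x)}{\mu(x)}=(0,b,a)+o(|x|)
\end{equation}
as $x\to0$. Put $L=\sqrt{2\eta}$ and
$$
\Omega=\{(x',a);\ |x'|<2L|a|,\ 0<|a|<r_\eta\}.
$$
If $(x',a)\in\Omega$ and $|b|\le|a|$, then $|x|^2\le(4L^2+2)a^2$. So for small
$r_\eta$, \eqref{asym} shows that $b\mapsto u(x',a,b)$ has non-vanishing
derivative on $[-|a|,|a|]$ and opposite signs at the endpoints. It thus has
exactly one zero $b=g(x',a)$ in this interval, and $g\in C^1(\Omega)$ by the
implicit function theorem. On the graph of $g$, \eqref{asym} gives
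$$
g=o(|a|),\qquad
\nabla g=-\frac{(\nabla_{x'}u,\partial_au)}{\partial_bu}=o(1)
\qquad\text{as }a\to0,\text{ uniformly in }x'.
$$

It remains to extend this graph through the origin. Choose a smooth function
$\zeta:\R^{n-2}\to[0,1]$ with $\zeta(\xi)=1$ for $|\xi|\le L$ and with compact
support in $\{|\xi|<2L\}$ (if $n=2$, take $\zeta=1$). Let
$\tilde g=\zeta(x'/a)\,g$ in $\Omega$, and $\tilde g=0$ in the rest of the slab
$\{|a|<r_\eta\}$. Then $\tilde g$ is $C^1$ where $a\ne0$, and in $\Omega$
$$
|\tilde g|\le|g|=o(|a|),\qquad
|\nabla\tilde g|\le|\nabla g|+C_\eta|g|/|a|=o(1)\qquad\text{as }a\to0.
$$
So $\tilde g$ is $C^1$ in the whole slab, and it vanishes together with its
gradient on $\{a=0\}$. Its graph $\Gamma_1=\{b=\tilde g(x',a)\}$ is a $C^1$
hypersurface, contained in $\{|b|\le|a|\}$ and tangent to $\{b=0\}$ at the
origin. At every point of $K_\eta\cap B_{r_\eta}\cap\{|b|\le|a|\}$ other than the
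origin we have $a\ne0$ and $|x'|\le L|a|$, and hence $\tilde g=g$. Therefore
$$
\Gamma_u\cap K_\eta\cap B_{r_\eta}\cap\{|b|\le|a|\}
=\Gamma_1\cap K_\eta\cap B_{r_\eta}.
$$
Exchanging $a$ and $b$, we obtain a hypersurface $\Gamma_2$, tangent to $\{a=0\}$
at the origin, which accounts in the same way for the region $\{|a|\le|b|\}$.
This proves (ii).

\medskip\noindent{\sl Proof of} (iii). Let $y,z\in\Sigma$ be distinct and put
$r=|z-y|$. Evaluate the gradient in \eqref{final} at the point $(z-y)/r$. Since
$\nabla u(z)=0$, we get
$$
|N_y(z-y)|\le C\,|z-y|\,\big|\ln|z-y|\big|^{-1/2}.
$$
As $N_y$ is symmetric and continuous in $y$, Theorem \ref{Wh} applies to
$\nu(y)=N_ye_{n-1}$ and to $\nu(y)=N_ye_n$. It provides $F_1,F_2\in C^1(\R^n)$
that vanish on $\Sigma$ and satisfy $\nabla F_1(0)=e_{n-1}/\sqrt2$ and
$\nabla F_2(0)=-e_n/\sqrt2$. By the implicit function theorem, $\{F_1=F_2=0\}$ is
an $(n-2)$-dimensional $C^1$ manifold near the origin. After decreasing $r_0$,
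this manifold contains $S_{n-2}(u)\cap B_{r_0}$. The proof of Theorem \ref{Main}
is complete.\qed

\end{document}
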